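# A short proof that the Brownian cone excursion of angle 2π/3 encodes a growth-fragmentation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Da Silva, Powell and Watson proved that the nested cone excursions inside a Brownian excursion in a cone of angle $2\pi/3$ form an explicit self-similar growth-fragmentation. We give a shorter proof of the full theorem. It rests on two elementary identities. The first computes one two-point integral from each of its two points. The second says that cutting a length $a$ from both ends of a segment shortens it by $2a$. Together they give a many-to-one formula for all fragments, from which the theorem follows.

## 1. Introduction

### 1.1 The theorem

Let $K=(0,\infty)^2$ and $|y|=|y_1|+|y_2|$. Inequalities between vectors are meant in both coordinates. Let $W$ be a planar Brownian motion whose coordinates have variance $4t/\sqrt3$ and correlation $1/2$. A linear map turns $W$ into standard Brownian motion and $K$ into a cone of angle $2\pi/3$.

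For $z\in\partial K\setminus\{0\}$, let $P^z$ be the law of $W$ started from $z$ and conditioned to stay in $K$ until it exits at the origin. We write $e$ for the path and $\zeta$ for its duration. These laws are images of one another under Brownian scaling and exchange of the coordinates.

For any continuous planar path $e$, write
$$u\prec v\quad\text{if } u<v\text{ and } e(r)>e(v)\text{ for all } r\in[u,v),$$
and put
$$C_t=\{u\le t:\text{ there is no } v\le t\text{ with } u\prec v\}.$$
These are the cone-free times of the path run backwards from $t$.

Under $P^z$ and for fixed $t$, the set $C_t$ carries a local time. It is transferred from $W$ by local absolute continuity and normalised as in (A) of §2.2. Let $\varsigma^t$ be its total mass. Let $g^t(b)$ be the point where the local time, counted backwards from $t$, first exceeds $b$, and set
$$d^t(b)=\inf\{v>t:\ e\ge e(v)\text{ on }[g^t(b),v]\}.$$
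The *size* of a time interval with endpoints $u,v$ is $|e(u)-e(v)|$. Let $\mathbf Z(a)$ be the collection of the sizes of the distinct intervals
$$\big(g^t((\varsigma^t-a)-),\ d^t((\varsigma^t-a)-)\big),\qquad t\in\mathbb Q\cap(0,\zeta),\quad \varsigma^t>a. \tag{1.1}$$

Let $\xi$ be the Lévy process with Laplace exponent
$$\Phi(q)=-\frac{16}3q+2\int_{-\log2}^0\big(\mathrm e^{qy}-1-q(\mathrm e^y-1)\big)\,\mathrm e^{-3y/2}(1-\mathrm e^y)^{-5/2}\,dy .$$
Its Lamperti transform of index $3/2$, started from $x$, is
$$V_a=x\exp\xi_{L_a},\qquad\text{where}\quad\int_0^{L_a}(x\,\mathrm e^{\xi_r})^{3/2}dr=a .$$
This process dies on reaching $0$.

In the *cell system* driven by $V$, each cell evolves as $V$. Each jump of size $-y$ gives birth to a conditionally independent cell started from $y$. The growth-fragmentation $\mathbf X^{3/2}(a)$ is the collection of the sizes of the cells alive at time $a$ [Be2, BCK, BBCK].

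**Theorem 1** ([DPW, Theorem 1.1]). *For every $z\in\partial K\setminus\{0\}$, the process $\mathbf Z$ under $P^z$ has the law of $\mathbf X^{3/2}$ started from $|z|$.*

We prove this with multiplicities, counting one size per interval. As explained in [DPW, §1.2], the theorem describes the boundary lengths in a branching $\mathrm{SLE}_6$ exploration of the $\sqrt{8/3}$-quantum disc.

### 1.2 Earlier work

To my knowledge, the only previous proof is that of Da Silva, Powell and Watson [DPW]. It has five parts.

1. The joint law of the displacement and duration of an excursion started inside $K$ is computed from a Bessel-function integral of Le Gall (§4.1).
2. A Bismut description leads to a planar process $Y$. Its direction is shown to be uniform, using an absolute-continuity argument, a small-ball estimate and Mellin transforms (§§3.4, 4.2).
3. The generator of $|Y|$ is found by small-time asymptotics (§4.3).
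4. Boundary starting points are reached through a weak convergence theorem for conditioned excursions (§3.3).
5. The law of a size-biased branch is converted into that of the locally largest branch, and the branching structure is obtained by adapting [AD] (§5).

Gross, Kammerer and Klausen [GKK] recently found the discrete counterpart of the embedding, for Kreweras walks and percolated triangulations. They do not take the scaling limit that would reprove Theorem 1. By quantum gravity methods, Gwynne and Miller [GM] showed that the boundary length process of *chordal* $\mathrm{SLE}_6$ on a quantum disc is a stable process weighted by the power $-5/2$ of the total length. Miller, Sheffield and Werner [MSW] obtained related growth-fragmentations for $\gamma>\sqrt{8/3}$. We use none of these results.

### 1.3 What is new

The theorem is that of [DPW]. The proof is new, and it replaces the five parts above as follows.

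* **A two-point identity (§3)** gives the Bismut descriptions of interior and boundary excursions together. It also gives the law of the displacement, through $p^3-q^3=(p-q)(p^2+pq+q^2)$. The law of the duration is never needed.
* **First-passage times as coordinates (§4)** give the uniform direction of $Y$ and the law of $|Y|$ in one short computation. A count of jumps then handles boundary starting points exactly, with no passage to the limit.
* **A many-to-one formula for all fragments (§5)** gives the law of the locally largest branch and the branching property at once.

No special functions, small-time estimates or tightness arguments are needed.

Several ideas are borrowed. The process $Y$, the interior Bismut description and the use of duality come from [DPW]. The statements of Corollary 3.2 and Proposition 4.1 are also there, with different proofs. Weighting a marked time by the inverse length of its fragment is a device from [LGR, AD, DPW].

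The two-point identity is a mass-transport argument. The factorisation it yields is a continuous-time form of the Wiener–Hopf factorisation of Greenwood and Shaked [GS]. Proposition 4.1 is an intertwining in the sense of Rogers and Pitman [RP], and Dubédat [Du] found one of the same shape for reflected Brownian motion in a wedge. Lemma 6.1 is a variant of [LGR, Lemma 18].

Everything we need is proved below, apart from the results stated in §2.2.

## 2. Preliminaries

### 2.1 The fragments of a path

We work with a definition of the fragments that does not mention a target $t$. At the end of §6 we check that it agrees with (1.1).

Put $D(u)=\inf\{v:u\prec v\}$, with $\inf\emptyset=\infty$. Call the open interval $(u,D(u))$, which may be empty, the *bead* of $u$. If $u\prec v$ and $u\le r<v$, then $r\prec v$. The following facts are therefore immediate.

* If $u\in C_t$, then $C_u=C_t\cap(-\infty,u]$.
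* Any two beads are nested or disjoint.
* If the bead of $u$ contains $t$, then $u\in C_t$.

The set $C_t$ is closed. A *gap* of a closed set is a bounded component of its complement.

An interval $[j,j']$ is a *block* if $D(j)\ge j'$ and $u\prec j'$ for all $u\in(j,j')$. We write $e[j,j']$ for the path $r\mapsto e(j+r)-e(j')$, $0\le r\le j'-j$. An *excursion* is a path on $[0,\zeta]$ that ends at $0$ and for which $[0,\zeta]$ is a block.

For an excursion, define the *height* of $u\in(0,\zeta)$ by
$$h(u)=\limsup_{\varepsilon\downarrow0}\ \tfrac34\,\varepsilon^{3/2}\,\#\{\text{gaps of } C_u\text{ of size}>\varepsilon\}. \tag{2.1}$$
The *fragments at time $a\ge0$* are the connected components of
$$O_a=\bigcup_{u:\,h(u)>a}(u,D(u)).$$
Beads are nested or disjoint. Hence the fragment containing $t$ is the union of the beads $(u,D(u))$ that contain $t$ and have $h(u)>a$.

**Lemma 2.1.** *Let $[j,j']\subset(0,\zeta)$ be a block. Suppose that $h(j)=b<\infty$ and that (2.1) is a true limit at $j$. Then for $a\ge0$, the fragments of $e$ at time $b+a$ that meet $[j,j']$ are exactly the fragments of $e[j,j']$ at time $a$, translated by $j$.*

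*Proof.* Let $u\in(j,j')$. Then $D(u)\le j'$, so $u$ has the same bead in both paths. Also $j\in C_u$, so $C_u=C_j\cup(C_u\cap[j,u])$. Hence $h(u)$ is $b$ plus the height of $u$ in the subpath.

Any other bead meeting $[j,j']$ has $u\le j<D(u)$. Then $u\in C_j$ and $h(u)\le b$, so this bead does not contribute to $O_{b+a}$. ∎

### 2.2 Results used

From now on $W$ is two-sided, with $W_0=0$. Put
$$\psi(p)=\int_0^\infty(\mathrm e^{-px}-1+px)\,x^{-5/2}dx=\tfrac{4\sqrt\pi}{3}\,p^{3/2},\qquad \operatorname{Re}p\ge0 .$$
We use two facts about cone times, both of which are also inputs to [DPW]. The first fixes the normalisation in Theorem 1.

**(A)** [DMS, Proposition 1.13 and §10.2] For the path $W$, the set $-C_0$ is the closed range of its inverse local time $\tau$, a stable subordinator. The paths $W[-\tau_a,-\tau_{a-}]$, at the jump times $a$ of $\tau$, form a Poisson point process with intensity
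$$\mathbf n_\partial=\int_{\partial K}|z|^{-5/2}P^z\,dz .$$
The coordinates of $X_a=W_{-\tau_a}$ are independent spectrally positive Lévy processes with $\mathbb E\,\mathrm e^{-pX^i_a}=\mathrm e^{a\psi(p)}$.

**(B)** [LG, Proposition 5.1 and Theorem 5.2] The set $\mathcal R=\{v\ge0:W\ge W_v\text{ on }[0,v]\}$ is the closed range of its inverse local time $\rho$, a stable subordinator. The process $H_s=-W_{\rho_s}$ is stable of index $1/2$.

Thus each coordinate of $H$ is a strictly increasing pure-jump subordinator. Its closed range is Lebesgue-null, so by scaling it almost surely misses any given positive level. It follows that, almost surely, for all $u<v$,
$$W\ge W_v\text{ on }[u,v]\quad\Longrightarrow\quad W>W_v\text{ on }(u,v). \tag{2.2}$$
Indeed, suppose that $W^i_r=W^i_v$, and choose rationals $r_1,r_2$ with $u<r_1<r<r_2<v$. Then $W^i_{r_2}-\min_{[r_1,r_2]}W^i$ lies in the closed range of the copy of $H^i$ built from $W_{r_2+\cdot}-W_{r_2}$. This level is positive and independent of that copy, so the event has probability zero.

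In particular, $\mathcal R\setminus\{0\}=\{v:0\prec v\}$. Each gap $(\rho_{s-},\rho_s)$ of $\mathcal R$ has $D(\rho_{s-})=\rho_s$, and its closure is a block.

After time $\rho_s$, the set $\mathcal R$ is built afresh from $W_{\rho_s+\cdot}-W_{\rho_s}$. By the strong Markov property, the excursions $W[\rho_{s-},\rho_s]$ therefore form a Poisson point process. It is independent of the one in (A), and we call its intensity $\mathbf n_\circ$. The image of $\mathbf n_\circ$ under $e\mapsto e(0)$ is the Lévy measure of $H$.

Finally, $\mathbf n_\partial(|e(0)|>\varepsilon)=\frac43\varepsilon^{-3/2}$. By the law of large numbers, the normalised count of gaps in (2.1), applied to any bounded portion of $C_0$, converges to the local time of that portion.

Under $\mathbf E_x$, let $R$, $\widehat R$ and $V$ start from $x$. Here $R$ has the law of $(x+X^1_{2a})_{a\ge0}$, and $\widehat R$ has the law of $(x-X^1_{2a})_{a\ge0}$. Both have jumps of magnitude $u$ at rate $2u^{-5/2}du$. For either process, $\theta$ is the exit time from $(0,\infty)$.

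Besides the basic theory of Poisson point processes and Lévy processes, we use three standard facts.

**(L1)** [Be1, Theorem VII.1] The hitting time $T^i(x)$ of $-x$ by $X^i$ satisfies $\mathbb E\,\mathrm e^{-\psi(p)T^i(x)}=\mathrm e^{-px}$ for $p>0$.

**(L2)** [Be1, §II.1] If $R_0$ is distributed according to Lebesgue measure, then $(R_{(a-r)-})_{r\le a}$ is distributed as $(\widehat R_r)_{r\le a}$ started from Lebesgue measure.

**(L3)** [CC; KP, Chapter 5] The process $\widehat R$ killed at $\theta$ is the Lamperti transform, of index $3/2$, of the killed Lévy process with Laplace exponent
$$q\mapsto2\int_0^\infty\big((1-u)^q1_{\{u<1\}}-1+qu\big)u^{-5/2}du,\qquad q\ge0.$$

## 3. The two-point identity

### 3.1 The reflected process

Let $M_a=-\inf_{b\le a}X_b$, coordinate by coordinate. This process is continuous. For $y\in\overline K$, define under $\mathbb E_y$
$$\sigma(a)=\inf\{s:y+H_s>M_a\},\qquad Y_a=y+X_a+H_{\sigma(a)}\in\overline K,\qquad S_a=|Y_a| .$$
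In words, $H$ is run just enough to keep $Y$ in the quadrant. Since $H$ is strictly increasing, $\sigma$ is continuous. It increases from $0$ to $\infty$. Put $\sigma^{-1}(s)=\inf\{a:\sigma(a)\ge s\}$.

**Markov property.** Given $X$, the time $\sigma(a)$ is a stopping time for $H$. So the two point processes, shifted by $a$ and $\sigma(a)$ respectively, are fresh copies independent of the past. The pair $(\sigma(a+\cdot)-\sigma(a),Y_{a+\cdot})$ is built from these copies by the same rule, with $Y_a$ in place of $y$.

**Jumps.** Given $H$, the times $\sigma^{-1}(s')$ are stopping times for $X$, and they increase strictly to $\sigma^{-1}(s)$ as $s'\uparrow s$. By quasi-left-continuity, $X$ and $\tau$ almost surely do not jump at $\sigma^{-1}(s)$. This holds for each fixed $s>0$ and for all jump times $s$ of $H$.

The jumps of $S$ therefore correspond one-to-one to the atoms of the two point processes. The $\mathbf n_\partial$-atom with index $a$ acts at time $a$, and the $\mathbf n_\circ$-atom with index $s$ acts at time $\sigma^{-1}(s)$. An atom $e$ makes $S$ jump by $|e(0)|$.

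**Relation to $W$.** Take $y=0$ and set $I_a=[-\tau_a,\rho_{\sigma(a)}]$. The path $W[I_a]$ starts from $Y_a$.

On each gap of $C_0$, the path $W$ stays above its final value. So its minimum on $[-\tau_a,0]$, or on $[-\tau_{a-},0]$, is $-M_a$. Hence for $u=-\tau_a$ or $u=-\tau_{a-}$, we have $u\prec v$ exactly when $v\in\mathcal R$ and $-W_v>M_a$. Writing $\gamma(v)=\inf\{u:u\prec v\}$, we obtain
$$D(-\tau_a)=D(-\tau_{a-})=\rho_{\sigma(a)},\qquad \gamma(\rho_{s-})=-\tau_{\sigma^{-1}(s)} . \tag{3.1}$$
The second identity holds whenever $\tau$ does not jump at $\sigma^{-1}(s)$, because $H_{s-}>M_a$ is equivalent to $a<\sigma^{-1}(s)$.

### 3.2 Two Bismut descriptions

For $t\in[u,v]$, let $W[u,v;t]$ be the marked path $(W[u,v],t-u)$. For a measure $N$ on excursions, let $\overline N(F)=N\big(\int_0^\zeta F(e,t)\,dt\big)$.

**Proposition 3.1.** *There is $c\in(0,\infty)$ such that, for all measurable $F\ge0$,*
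$$\overline{\mathbf n}_\circ(F)=c\,\mathbb E\int_0^\infty F(W[I_a;0])\,da,\qquad \overline{\mathbf n}_\partial(F)=c\,\mathbb E\int_0^\infty F(W[I_a;0])\,d\sigma(a).$$

*Proof.* Call the two expectations $\mu_\circ(F)$ and $\mu_\partial(F)$. For $t_1<t_2$, let $m=\sup\{v\le t_2:t_1\prec v\}$ and
$$\Gamma(t_1,t_2)=F\big(W[\gamma(m),m;t_1]\big)\,G\big(W[m,D(m);t_2]\big).$$
The increments of $W$ are stationary, so
$$\mathbb E\int_0^\infty\Gamma(0,t)\,dt=\mathbb E\int_0^\infty\Gamma(-t,0)\,dt .$$

On the left, almost every $t$ lies in a gap $(\rho_{s-},\rho_s)$ of $\mathcal R$. Then $m=\rho_{s-}$ and $D(m)=\rho_s$. By the compensation formula and (3.1), the left side equals
$$\overline{\mathbf n}_\circ(G)\int_0^\infty\mathbb E\,F\big(W[I_{\sigma^{-1}(s)};0]\big)\,ds=\overline{\mathbf n}_\circ(G)\,\mu_\partial(F).$$

On the right, almost every $-t$ lies in a gap $(-\tau_a,-\tau_{a-})$ of $C_0$. Then $m=-\tau_{a-}$, $\gamma(m)=-\tau_a$ and $D(m)=\rho_{\sigma(a)}$. By the compensation formula, the right side equals $\overline{\mathbf n}_\partial(F)\,\mu_\circ(G)$. Thus
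$$\mu_\partial(F)\,\overline{\mathbf n}_\circ(G)=\mathbb E\int_0^\infty\Gamma(0,t)\,dt=\overline{\mathbf n}_\partial(F)\,\mu_\circ(G). \tag{3.2}$$

For $F_0(e,t)=\mathrm e^{-(\zeta-t)}$ and $G_0(e,t)=\mathrm e^{-t}$, the middle term is $1$. So all four factors are positive and finite for this pair. Taking first $F=F_0$ and then $G=G_0$ in (3.2) gives both formulas, with the same constant. ∎

Define $\phi$ by $\mathbb E\exp(-pH^1_s-qH^2_s)=\exp(-s\phi(p,q))$.

**Corollary 3.2.** *The local time on $\mathcal R$ can be normalised so that*
$$\phi(p,q)=\frac{\psi(p)-\psi(q)}{p-q},\qquad \mathbf n_\circ(e(0)\in dy)=|y|^{-5/2}dy\quad\text{on }K .$$

*Proof.* Let $\lambda>0$, let $p\ne q$ be purely imaginary, and put $\mathbf p=(p,q)$. In (3.2) take
$$F(e,t)=\mathrm e^{-\lambda(\zeta-t)-\mathbf p\cdot e(t)},\qquad G(e,t)=\mathrm e^{-\lambda t-\mathbf p\cdot(e(0)-e(t))}.$$
These are integrable, by (3.2) applied to their moduli. Now $\Gamma(0,t)=\mathrm e^{-\lambda t+\mathbf p\cdot W_t}$, so
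$$\frac1{\lambda-\frac2{\sqrt3}(p^2+pq+q^2)}=c\int_0^\infty\mathbb E\,\mathrm e^{-\lambda\rho_s-\mathbf p\cdot H_s}ds\ \int_0^\infty\mathbb E\,\mathrm e^{-\lambda\tau_a-\mathbf p\cdot X_a}da .$$
The two integrals are the reciprocals of the exponents of the Lévy processes $(\rho,H)$ and $(\tau,X)$. Take reciprocals and let $\lambda\downarrow0$:
$$\phi(p,q)\,\big(\psi(p)+\psi(q)\big)=\tfrac{2c}{\sqrt3}\,(p^2+pq+q^2).$$
But $\psi(p)^2-\psi(q)^2$ is a positive multiple of $p^3-q^3=(p-q)(p^2+pq+q^2)$. This gives $\phi$ up to a positive factor, which we absorb into the local time.

Integrating first along the segments $|y|=x$ gives, for $\operatorname{Re}p,\operatorname{Re}q\ge0$,
$$\int_K(1-\mathrm e^{-\mathbf p\cdot y})|y|^{-5/2}dy=\int_0^\infty\Big(x-\frac{\mathrm e^{-qx}-\mathrm e^{-px}}{p-q}\Big)x^{-5/2}dx=\frac{\psi(p)-\psi(q)}{p-q}.$$
This identifies the Lévy measure and extends the formula for $\phi$ to real arguments. ∎

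We keep this normalisation from now on.

## 4. The size of the reflected process

For $\ell>0$, let $\nu_\ell(f)=\int_0^\ell f(u,\ell-u)\,du$. This is the uniform measure of mass $\ell$ on $\{y\in K:|y|=\ell\}$. Below, $f$ and $F$ are nonnegative and measurable. A functional of a finite path may depend on the path's duration.

**Proposition 4.1.** *For $\ell>0$ and $a\ge0$,*
$$\int\nu_\ell(dy)\,\mathbb E_y\big[F(S_{[0,a]})f(Y_a)\big]=\mathbf E_\ell\big[F(R_{[0,a]})\,\nu_{R_a}(f);\ a<\theta\big].$$

*Proof.* It suffices to treat $F=1$. The general case follows by applying this case and the Markov property at finitely many successive times, since $\nu_x$ is carried by $\{|y|=x\}$.

For positive $p\neq q$, let $\chi_{p,q}(y)=\mathrm e^{-py_1-qy_2}$, so that
$$\nu_\ell(\chi_{p,q})=\frac{\mathrm e^{-q\ell}-\mathrm e^{-p\ell}}{p-q}.$$
Put $\tilde p=\psi(p)$, $\tilde q=\psi(q)$ and $T(y)=(T^1(y_1),T^2(y_2))$. By (L1), $\mathbb E\,\chi_{\tilde p,\tilde q}(T(y))=\chi_{p,q}(y)$. Consider the measure
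$$\omega_\ell(G)=\int\nu_\ell(dy)\int_0^\infty\mathbb E\,G\big(T(y+H_s)\big)\,ds .$$
By Corollary 3.2 and (L1), its Laplace transform is
$$\omega_\ell(\chi_{\tilde p,\tilde q})=\frac{\nu_\ell(\chi_{p,q})}{\phi(p,q)}=\frac{\mathrm e^{-q\ell}-\mathrm e^{-p\ell}}{\tilde p-\tilde q}=\mathbb E\,\nu_{T^1(\ell)}(\chi_{\tilde p,\tilde q}). \tag{4.1}$$
Hence $\omega_\ell=\mathbb E\,\nu_{T^1(\ell)}$. We apply both measures to
$$G(t_1,t_2)=\chi_{\tilde p,\tilde q}(t_1-a,t_2-a)\,1_{\{t_1>a,\ t_2>a\}} .$$

For the first measure, the Markov property of $X$ at time $a$ gives
$$\mathbb E\,G(T(y+H_s))=\mathbb E\big[\chi_{p,q}(y+X_a+H_s);\ y+H_s>M_a\big].$$
The event holds for $s>\sigma(a)$ and fails for $s<\sigma(a)$. Integrate in $s$ and use the strong Markov property of $H$ at $\sigma(a)$:
$$\omega_\ell(G)=\frac1{\phi(p,q)}\int\nu_\ell(dy)\,\mathbb E_y\,\chi_{p,q}(Y_a).$$

For the second measure, cutting $a$ from both ends of a segment gives
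$$\nu_t(G)=\nu_{t-2a}(\chi_{\tilde p,\tilde q})\,1_{\{t>2a\}} .$$
By the Markov property of $X^1$ at time $2a$, and by (4.1),
$$\mathbb E\,\nu_{T^1(\ell)}(G)=\frac1{\phi(p,q)}\,\mathbb E\big[\nu_{\ell+X^1_{2a}}(\chi_{p,q});\ T^1(\ell)>2a\big].$$
Comparing the two expressions proves the claim for $f=\chi_{p,q}$. Uniqueness of Laplace transforms gives it for all $f$. ∎

Boundary excursions are described by the clock $d\sigma(a)$ instead of $da$. The corresponding formula follows by counting jumps.

**Corollary 4.2.** *For $\ell>0$,*
$$\int\nu_\ell(dy)\,\mathbb E_y\int_0^\infty F(S_{[0,a)})\,d\sigma(a)=2\,\mathbf E_\ell\int_0^\theta F(R_{[0,a)})\,da .$$

*Proof.* By monotone convergence, we may assume that $F$ is bounded and vanishes on paths of duration greater than some $a_0$. Call the left side $U$. We compute
$$\Sigma=\int\nu_\ell(dy)\,\mathbb E_y\sum_aF(S_{[0,a)})\,1_{\{\Delta S_a>1\}}$$
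in two ways.

Jumps of size greater than $1$ occur at rate $\int_1^\infty2x^{-5/2}dx=\frac43$ for $X$, and at rate $\int_1^\infty x^{-3/2}dx=2$ for $H$. The path $S_{[0,a)}$ is determined by $X_{[0,a)}$ and $H$. The path $S_{[0,\sigma^{-1}(s))}$ is determined by $H_{[0,s)}$ and $X$. So the compensation formula applies to each kind of jump. Together with Proposition 4.1 for $f=1$, it gives
$$\Sigma=\tfrac43\,\mathbf E_\ell\int_0^\theta F(R_{[0,a)})\,R_a\,da+2U .$$

Alternatively, apply Proposition 4.1 at time $a_0$ first. The weight $R_{a_0\wedge\theta}$ is the terminal value of a martingale. Optional stopping at the jump times, followed by compensation, gives
$$\Sigma=\mathbf E_\ell\sum_{a<\theta}F(R_{[0,a)})\,(R_{a-}+\Delta R_a)\,1_{\{\Delta R_a>1\}}=\mathbf E_\ell\int_0^\theta F(R_{[0,a)})\big(\tfrac43R_a+4\big)\,da .$$
These quantities are finite, and subtracting gives the result. ∎

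## 5. A many-to-one formula

In this section and the next, $N$ is either $\mathbf n_\circ$ or $\mathbf n_\partial$. Correspondingly, $\kappa(dA)$ is $dA$ or $d\sigma(A)$.

Let $J$ be a fragment at time $a$. For $b\le a$, let $J(b)=(g_b,d_b)$ be the fragment at time $b$ that contains $J$, and let $Z^J(b)$ be its size. We call $(J(b))_{b\le a}$ the *line* of $J$. When $g$ or $d$ jumps at time $b$, the interval $[g_{b-},g_b]$ or $[d_b,d_{b-}]$ is the *piece cut off at time $b$*.

**Lemma 5.1.** *Fix a set $\mathcal N$ of excursions that is null for both $\mathbf n_\circ$ and $\mathbf n_\partial$. For $N$-almost every $e$, every fragment $J$, at every time $a$, has the following properties.*

1. *$J(0)=(0,\zeta)$. The functions $g,d$ are right-continuous and never jump together. The line can be continued beyond time $a$.*
2. *The piece cut off at time $b$ is a block of size $Z^J(b-)-Z^J(b)>0$. Its left endpoint has height $b$, as a true limit. The path it carries is not in $\mathcal N$.*
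3. *The pieces cover $(0,\zeta)\setminus J$ up to a Lebesgue-null set.*

*Proof.* Fragments are open, so it suffices to treat the fragments containing $t$, for almost every $t$. By Proposition 3.1 we may take the marked path to be $W[I_A;0]$. Since $\kappa$ has no atoms, we may assume that $A>0$ is not a jump time of $S$. We keep the time parametrisation of $W$.

By the law of large numbers in §2.2, the heights in this path satisfy
$$h(-\tau_b)=h(-\tau_{b-})=A-b,\qquad 0<b<A, \tag{5.1}$$
as true limits. By (3.1), the beads containing $0$ are $(-\tau_b,\rho_{\sigma(b)})$ and $(-\tau_{b-},\rho_{\sigma(b)})$. So $0$ lies in a fragment at time $a$ exactly when $a<A$. That fragment is
$$\bigcup_{b<A-a}\operatorname{int}I_b,\qquad\text{and its size is } S_{(A-a)-}. \tag{5.2}$$

Property 1 now follows from the description of the jumps in §3.1. Moreover, the piece cut off at time $A-b$ carries the Poisson atom that makes $S$ jump at time $b$. Such an atom is an excursion, and almost surely none lies in $\mathcal N$.

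If the piece is $[-\tau_b,-\tau_{b-}]$, its left endpoint has height $A-b$ by (5.1). Otherwise the piece is $[\rho_{s-},\rho_s]$ with $b=\sigma^{-1}(s)$. Then (3.1) gives $C_{\rho_{s-}}=C_{-\tau_b}\cup\{\rho_{s-}\}$, so the height is again $A-b$. This proves property 2.

Property 3 holds because $\tau$ and $\rho$ are the sums of their jumps. ∎

We may put into $\mathcal N$ the exceptional set of any statement that holds almost everywhere under both measures. Such a statement then holds for all pieces, for all their pieces, and so on. In particular, Lemma 2.1 and property 1 give:

> **(P)** The interior of a piece cut off at time $b$ is a fragment at time $b$. The fragments inside it at time $b+a$ are its own fragments at time $a$.

To obtain the branching property, we attach labels to the jumps. Let $\mathcal T$ be a measurable function of an excursion, invariant under exchange of the coordinates. Call $\mathcal T$ *admissible, with kernel $(Q_x)_{x>0}$*, if under both $\mathbf n_\circ$ and $\mathbf n_\partial$ its conditional law given $e(0)$ is $Q_{|e(0)|}$. A constant function is admissible.

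Label each jump of $Z^J$ with the value of $\mathcal T$ on the corresponding piece. Label the jumps of $R$, $\widehat R$ and $V$ independently given the path, using $Q_x$ for a jump of magnitude $x$.

**Proposition 5.2.** *Let $\mathcal T$ be admissible, let $f\ge0$, and let $F\ge0$ be a functional of labelled finite paths. Then*
$$N\Big(f(e(0))\int_0^\infty da\sum_{J\text{ at time }a}F(Z^J)\Big)=N\Big(f(e(0))\,\Lambda_{|e(0)|}(F)\Big),$$
*where*
$$\Lambda_x(F)=\mathbf E_x\int_0^\theta F(\widehat R_{[0,a]})\,\big(x/\widehat R_a\big)^{5/2}\,da .$$

*Proof.* Put $w(x)=\nu_x(f)$ if $N=\mathbf n_\circ$, and $w(x)=f(x,0)+f(0,x)$ if $N=\mathbf n_\partial$. In the second case we may assume, by symmetry, that $f(x,0)=f(0,x)$. In both cases,
$$N\big(f(e(0));\ |e(0)|\in dx\big)=x^{-5/2}w(x)\,dx. \tag{5.3}$$

Write the sum over $J$ as an integral over $t\in O_a$, with weight $1/\mathrm{Leb}(J)$ for the fragment $J\ni t$. Let $\overleftarrow S_{[b,A]}=(S_{(A-r)-})_{0\le r\le A-b}$, with each jump labelled by the value of $\mathcal T$ on its atom. By Proposition 3.1 and (5.2), with $b=A-a$, the left side is
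$$c\,\mathbb E\int_0^\infty\kappa(dA)\,f(Y_A)\int_0^A\frac{F(\overleftarrow S_{[b,A]})}{\mathrm{Leb}(I_b)}\,db .$$
Set
$$k(y)=\mathbb E_y\int_0^\infty f(Y_A)\,F(\overleftarrow S_{[0,A]})\,\kappa(dA).$$
Exchange the two integrals and apply the Markov property at time $b$. Then use Proposition 3.1 for $\mathbf n_\circ$, and Corollary 3.2. The left side becomes
$$c\,\mathbb E\int_0^\infty\frac{k(Y_b)}{\mathrm{Leb}(I_b)}\,db=\overline{\mathbf n}_\circ\Big(\frac{k(e(0))}{\zeta}\Big)=\mathbf n_\circ\big(k(e(0))\big)=\int_0^\infty\ell^{-5/2}\nu_\ell(k)\,d\ell .$$

Given $(X,H)$, the atoms of the two Poisson processes are independent. By admissibility, a jump of $S$ of size $x$ has a label of law $Q_x$, whichever process it comes from. Integrating out the labels therefore leaves a functional of $S$ alone. Proposition 4.1 (for $\mathbf n_\circ$) or Corollary 4.2 (for $\mathbf n_\partial$) now gives
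$$\nu_\ell(k)=\mathbf E_\ell\int_0^\theta w(R_A)\,F(\overleftarrow R_{[0,A]})\,dA .$$
Finally, by (L2) for each $A$,
$$\int_0^\infty\ell^{-5/2}\nu_\ell(k)\,d\ell=\int_0^\infty dx\,w(x)\,\mathbf E_x\int_0^\theta F(\widehat R_{[0,A]})\,\widehat R_A^{-5/2}\,dA .$$
By (5.3), this is the right side. ∎

## 6. Proof of Theorem 1

Call a jump of a path *big* if the path lands at or below half of its left limit. We first identify the weighted stable process without big jumps.

**Lemma 6.1.** *For $x>0$, $a\ge0$ and $F\ge0$,*
$$\mathbf E_x\Big[F(\widehat R_{[0,a]})\,(x/\widehat R_a)^{5/2};\ a<\theta,\text{ no big jump in }[0,a]\Big]=\mathbf E_x\big[F(V_{[0,a]});\ V\text{ is alive at time }a\big].$$

*Proof.* Kill the Lévy process in (L3) also at its first jump $\le-\log2$, and call the result $\eta$. Its Lamperti transform is $\widehat R$ killed at $\theta$ or at its first big jump. Its Laplace exponent, finite for all real $r$, is
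$$\Psi(r)=2\int_0^\infty\big((1-u)^r1_{\{u<1/2\}}-1+ru\big)u^{-5/2}du .$$
Substituting $u=1-\mathrm e^y$ in the definition of $\Phi$ gives
$$\Phi(q)=-\frac{16}3q+2\int_0^{1/2}\big((1-u)^q-1+qu\big)\big(u(1-u)\big)^{-5/2}du .$$
We claim that $\Psi(q-\frac52)=\Phi(q)$. The two sides have the same second derivative, so it suffices to compare them at $q=0$ and $q=1$.

With $v=u/(1-u)$,
$$\frac{\Psi(r)}2=\lim_{\varepsilon\downarrow0}\Big[\int_{\varepsilon/(1-\varepsilon)}^1(1+v)^{1/2-r}v^{-5/2}dv-\tfrac23\varepsilon^{-3/2}+2r\varepsilon^{-1/2}\Big].$$
For $r=-\frac52$ and $r=-\frac32$, expand $(1+v)^3$ and $(1+v)^2$ and integrate term by term. The lower endpoint contributes only odd powers of $\varepsilon^{1/2}$. So the limit is the value of the primitive at $v=1$:
$$\Psi(-\tfrac52)=2\big(-\tfrac23-6+6+\tfrac23\big)=0=\Phi(0),\qquad \Psi(-\tfrac32)=2\big(-\tfrac23-4+2\big)=-\tfrac{16}3=\Phi(1).$$
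This proves the claim.

Thus $\exp(-\frac52\eta)$, set to $0$ after killing, is a martingale of mean one. The associated Esscher change of measure turns $\eta$ into $\xi$. Apply it at the stopping time given by the Lamperti clock $L_a$, on the event $\{L_a<\infty\}$. At that time the density is $(x/\widehat R_a)^{5/2}$ on survival and $0$ otherwise. ∎

Steps 1 and 2 below hold for $N$-almost every $e$, and hence also for its pieces at every depth.

**Step 1: how two lines separate.** Let $J\ne J'$ be fragments at time $a$. By Lemma 5.1(3), $J'$ meets the interior of a piece cut off from the line of $J$ at some time $b\le a$. By (P), this interior is $J'(b)$. It is contained in $J(b')$ for all $b'<b$, so $b$ is the first time at which the two lines differ.

The same argument applies with $J$ and $J'$ exchanged. Hence each of $J(b)$ and $J'(b)$ is the interior of the piece cut off from the other's line at time $b$, and
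$$Z^J(b)+Z^{J'}(b)=Z^J(b-)=Z^{J'}(b-). \tag{6.1}$$

**Step 2: the fragments form a cell system.** Call a finite path *bad* if its infimum is $0$ or if some jump exactly halves it. Bad paths have $\Lambda_x$-measure zero. By Proposition 5.2, for almost every $a$ no fragment at time $a$ has a bad path $Z^J$. Every line can be continued, and a continuation of a bad path is bad. So no $Z^J$ is bad, at any time.

Each $Z^J$ is therefore càdlàg and bounded away from $0$, and has finitely many big jumps. Call their number the *generation* of $J$.

By (6.1), there is at most one fragment of generation $0$ at each time. These fragments form a single line, the *leading line*. By Lemma 5.1(1), it exists on a time interval $[0,\beta)$ with $\beta>0$. Let $Z^*$ be its size process.

Take $Z^*$ as the ancestor cell. Its children are the leading lines of the pieces cut off from the leading line, each born when its piece is cut off. Continue recursively. By Lemma 5.1(2), each jump of size $-y$ of a cell produces one child of initial size $y$.

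We claim that, for all $n$ and $a$, the fragments of generation $n$ at time $a$ are exactly the cells of generation $n$ alive at time $a$. For $n=0$ this is the definition.

Let $J$ have generation $n\ge1$, with first big jump at time $b$. The piece cut off from its line at time $b$ has size greater than $Z^J(b-)/2$. By (P), its interior is the leading fragment at time $b$. By Step 1, $J(b)$ is the interior of the piece cut off from the leading line at time $b$. By (P) again, $J$ is a fragment of generation $n-1$ of that piece, at time $a-b$.

Conversely, a piece cut off from the leading line at time $b$ has size less than $Z^*(b-)/2$. So each of its fragments of generation $n-1$ is a fragment of $e$ of generation $n$. The claim follows by induction. Every fragment has a finite generation, so none is missed.

**Step 3: the law of the cell system.** Let $\mathcal T_0$ be constant. Let $\mathcal T_{n+1}(e)$ be the path $Z^*$, with each jump labelled by the value of $\mathcal T_n$ on its piece. Then $\mathcal T_n$ encodes the first $n$ generations of cells, and it is invariant under exchange of the coordinates. Let $Q^n_x$ be the law of the same object for the cell system driven by $V$ and started from $x$.

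We show by induction that $\mathcal T_n$ is admissible with kernel $Q^n$. This is trivial for $n=0$. Assume it for $n$, and take $f\ge0$ with $N(f(e(0)))<\infty$. Apply Proposition 5.2 to $F\,1_{\{\text{no big jump}\}}$. Only the leading fragment contributes to the sum. By Lemma 6.1,
$$N\Big(f(e(0))\int_0^\beta F(Z^*_{[0,a]})\,da\Big)=N\Big(f(e(0))\,\mathbf E_{|e(0)|}\int_0^{\beta_V}F(V_{[0,a]})\,da\Big),$$
where $\beta_V$ is the lifetime of $V$ and both paths carry their labels.

Choose $F=\varepsilon^{-1}1_{\{a_0<a<a_0+\varepsilon\}}1_B$, where $B$ is an event depending on the labelled path up to time $a_0$. Let $\varepsilon\downarrow0$. The two finite measures on labelled paths then agree on all events $B\cap\{\text{lifetime}>a_0\}$. These events form a generating $\pi$-system, and the measures have the same mass, so they are equal.

Thus, given $e(0)$, the labelled path $Z^*$ is $V$ started from $|e(0)|$, with conditionally independent $Q^n$-labels. By the definition of the cell system, this law is $Q^{n+1}_{|e(0)|}$. The induction is complete.

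Take $N=\mathbf n_\partial$. For almost every $z\in\partial K$, the cells under $P^z$ have the law of the cell system driven by $V$ from $|z|$, and the almost-everywhere statements above hold $P^z$-almost surely.

The map $e\mapsto\lambda e(\cdot/\lambda^2)$ multiplies sizes by $\lambda$ and, by (2.1), heights by $\lambda^{3/2}$. This is also the scaling of $V$. So these conclusions hold for **every** $z\in\partial K\setminus\{0\}$. By Step 2, the process of fragment sizes under $P^z$ has the law of $\mathbf X^{3/2}$ started from $|z|$.

**Step 4: the fragments are the intervals (1.1).** Work under $P^z$, and fix a rational $t\in(0,\zeta)$. Almost surely, $e$ does not stay above $e(t)$ on any interval $[u,t]$ with $u<t$. So the beads containing $t$ are exactly the beads of the points of $C_t\cap(0,t)$.

By local absolute continuity and §2.2, the increments of $h$ along $C_t\cap(0,t]$ are those of the local time. Also, $h(u)\to0$ as $u\downarrow0$ in $C_t$. Indeed, for all $t'$ in a bead containing $t$, the sets $C_t$ and $C_{t'}$ agree near $0$, and (5.1) applies to almost every $t'$.

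Hence $h(g^t(b))=\varsigma^t-b$. So $t$ lies in a fragment at time $a$ exactly when $a<\varsigma^t$, and that fragment is
$$\bigcup_{0<b<\varsigma^t-a}\big(g^t(b),\,D(g^t(b))\big). \tag{6.2}$$
For $0<b'<b<\varsigma^t$ we have
$$d^t(b')\le D(g^t(b'))\le d^t(b).$$
The first inequality is immediate from the definitions. The second follows from (2.2), which passes from $W$ to $P^z$ by (A) and scaling. Therefore (6.2) is the interval (1.1).

Every fragment contains a rational time. So almost surely, for all $a$, the intervals (1.1) are exactly the fragments at time $a$. This proves Theorem 1. ∎

**Remark.** The proof of Proposition 4.1 depends on the index $3/2$ only through the relation $\phi(p,q)=(\psi(p)-\psi(q))/(p-q)$. It applies unchanged for any $\alpha\in(1,2)$, if the coordinates of $X$ are independent centred stable processes with Lévy measure $x^{-1-\alpha}dx$ and $H$ is an independent pure-jump subordinator with Lévy measure $|y|^{-1-\alpha}dy$ on $K$. When $Y_0$ has law $\nu_\ell/\ell$, the process $|Y|$ is then the spectrally positive $\alpha$-stable process started from $\ell$ and conditioned to stay positive. This is a planar construction for other indices, of the kind asked about in [DPW, §1.4]. We do not claim that it comes from a Brownian motion when $\alpha\ne3/2$.

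## References

[AD] E. Aïdékon and W. Da Silva, *Growth-fragmentation process embedded in a planar Brownian excursion*, Probab. Theory Related Fields 183 (2022).

[Be1] J. Bertoin, *Lévy Processes*, Cambridge University Press, 1996.

[Be2] J. Bertoin, *Markovian growth-fragmentation processes*, Bernoulli 23 (2017).

[BBCK] J. Bertoin, T. Budd, N. Curien and I. Kortchemski, *Martingales in self-similar growth-fragmentations and their connections with random planar maps*, Probab. Theory Related Fields 172 (2018).

[BCK] J. Bertoin, N. Curien and I. Kortchemski, *Random planar maps and growth-fragmentations*, Ann. Probab. 46 (2018).

[CC] M. E. Caballero and L. Chaumont, *Conditioned stable Lévy processes and the Lamperti representation*, J. Appl. Probab. 43 (2006).

[DPW] W. Da Silva, E. Powell and A. Watson, *Growth-fragmentations, Brownian cone excursions and SLE₆ explorations of a quantum disc*, arXiv:2501.03010 (2025).

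[Du] J. Dubédat, *Reflected planar Brownian motions, intertwining relations and crossing probabilities*, Ann. Inst. H. Poincaré Probab. Statist. 40 (2004).

[DMS] B. Duplantier, J. Miller and S. Sheffield, *Liouville quantum gravity as a mating of trees*, Astérisque 427 (2021).

[GS] P. Greenwood and M. Shaked, *Dual pairs of stopping times for random walk*, Ann. Probab. 6 (1978).

[GKK] R. Gross, E. Kammerer and F. R. Klausen, *From Kreweras walks to branching perimeter processes of percolated triangulations*, arXiv:2607.28566 (2026).

[GM] E. Gwynne and J. Miller, *Chordal SLE₆ explorations of a quantum disk*, Electron. J. Probab. 23 (2018).

[KP] A. E. Kyprianou and J. C. Pardo, *Stable Lévy Processes via Lamperti-Type Representations*, Cambridge University Press, 2022.

[LG] J.-F. Le Gall, *Mouvement brownien, cônes et processus stables*, Probab. Theory Related Fields 76 (1987).

[LGR] J.-F. Le Gall and A. Riera, *Growth-fragmentation processes in Brownian motion indexed by the Brownian tree*, Ann. Probab. 48 (2020).

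[MSW] J. Miller, S. Sheffield and W. Werner, *Simple conformal loop ensembles on Liouville quantum gravity*, Ann. Probab. 50 (2022).

[RP] L. C. G. Rogers and J. W. Pitman, *Markov functions*, Ann. Probab. 9 (1981).
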